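# The Storage Capacity of Bidirectional Associative Memory Exceeds the SCSNA Value

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bidirectional associative memory (BAM) is a two-layer network that stores pairs of patterns. Its relative capacity has been estimated by the replica method and by self-consistent signal-to-noise analysis (SCSNA). Both give 0.1998 for layers of equal size, and both rest on unproved assumptions. We prove that this estimate is a strict lower bound, for binary patterns and for every ratio of the layer sizes. Up to a load strictly above the SCSNA capacity, every stored pair has a nearby fixed point surrounded by an energy barrier of order $N$, with probability exponentially close to one. The proof shows that the SCSNA equations survive as one-sided inequalities under any replica symmetry breaking. At low temperature these inequalities have a margin that outweighs the cost of passing to zero temperature.

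## I. Introduction

Bidirectional associative memory (BAM) [1] links two layers of binary units through Hebbian connections. The autocorrelation associative memory (AAM), or Hopfield model [2], recalls single patterns, while BAM recalls pairs. The basic question for both is how many patterns can be stored when a small fraction of errors is allowed.

Haines and Hecht-Nielsen estimated the error-free capacity of BAM to be of order $N/\log N$ [3]. Yanai *et al.* [4] and Leung *et al.* [5] studied retrieval with errors. Kurchan *et al.* [6] and Tanaka *et al.* [7] applied the replica method. Shouno, Kido and Okada derived order parameter equations by the SCSNA and found the relative capacity $0.1998$ for equal layers [8], the same value as in [7]. Barra *et al.* obtained the phase diagram for unequal layers by interpolation, assuming replica symmetry [9]. To our knowledge, it has been proved neither that BAM retrieves up to these loads nor that it retrieves beyond them.

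More is known for AAM. Its replica-symmetric capacity is about $0.138$ [10], and Newman proved that energy barriers exist at small positive load [11]. Replica symmetry breaking is predicted to raise the capacity slightly [12]. Ali *et al.* recently proved a variational formula for the free energy [13], whose numerical solution supports that prediction [14]. Their starting point is a real Hubbard–Stratonovich transformation. This is not available for BAM, whose energy is an indefinite form in the overlaps. Recent formulas for non-convex spin glasses [15] concern Gaussian couplings, whereas the BAM coupling is a product of two random matrices.

In this paper, we prove that the capacity of BAM is strictly larger than the SCSNA value for all layer sizes. We do not compute the free energy. Instead, we show that the cavity equations imply the SCSNA equations as inequalities in the direction favorable to retrieval. At inverse temperature $\beta$, the noise variance falls below the SCSNA expression by a term of order $1/\beta$. This creates a free energy barrier of order $\beta^{-3/2}$ just beyond the SCSNA capacity. Passing from free energy to energy costs only $O(\beta^{-2}\log\beta)$, so the barrier survives.

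Several ideas are borrowed. The barrier criterion is Newman's [11]. The description of the overlaps is Panchenko's [16, 17], and Chen and Mourrat used it for non-convex models [18]. A gain of order $1/\beta$ is familiar from the reentrant replica-symmetric phase diagram of AAM [12]. Treating finitely many binary patterns as external fields and the rest as Gaussian follows [13, 19]. Our susceptibility bound is related to the concavity of the Parisi functional in the squared field, proved in [13].

Section II formulates the model, and Section III gives the order parameter inequalities. Section IV derives the energy estimates, from which Section V obtains the theorem. The longer derivations are in the appendices.

## II. Formulation

The first layer has $n=cN$ units $x_i=\pm1$, and the second has $\tilde n=\tilde cN$ units $\tilde x_j=\pm1$. We ignore rounding. The network stores $p=\alpha N$ pairs $(\xi^\mu,\tilde\xi^\mu)$, whose components are independent uniform signs, through

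$$J_{ij}=\frac1N\sum_{\mu=1}^p\xi_i^\mu\tilde\xi_j^\mu .\tag{1}$$

The layers are updated alternately by

$$x_i\leftarrow\operatorname{sgn}\Big(\sum_jJ_{ij}\tilde x_j\Big),\qquad \tilde x_j\leftarrow\operatorname{sgn}\Big(\sum_iJ_{ij}x_i\Big),\tag{2}$$

and a unit with zero input keeps its state.

For a state $z=(x,\tilde x)$, the overlaps are $m_\mu=\xi^\mu\cdot x/n$ and $\tilde m_\mu=\tilde\xi^\mu\cdot\tilde x/\tilde n$. Kosko's energy is $-c\tilde cN\mathcal E$, where

$$\mathcal E(z)=\sum_\mu m_\mu\tilde m_\mu .\tag{3}$$

The inputs to a layer do not depend on that layer. Its update can therefore be carried out one unit at a time, and every flip raises $\mathcal E$.

**Definition.** A state $z^*$ is a *retrieval state* of pair $\mu$, with barrier $\Delta>0$ and overlaps above $(m^\circ,\tilde m^\circ)$, if there is a set $\mathcal D\ni z^*$ with the following properties.

1. Every state in $\mathcal D$ has $m_\mu>m^\circ$ and $\tilde m_\mu>\tilde m^\circ$.
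2. The state $z^*$ maximizes $\mathcal E$ on $\mathcal D$.
3. We have $\mathcal E\le\mathcal E(z^*)-\Delta$ on $\partial\mathcal D$, the set of states outside $\mathcal D$ that are one flip away from $\mathcal D$.

Such a state is a fixed point of (2). We call a load retrievable if, for some $\Delta>0$ and with probability tending to one, every pair has a retrieval state with barrier $\Delta$ and overlaps above $(2/3,2/3)$. The relative capacity $\alpha_c(c,\tilde c)$ is the supremum of the values below which all loads are retrievable.

Consider the first pair. After a change of signs we may assume that all its components are $+1$. Write $m=m_1$ and $\tilde m=\tilde m_1$, and collect the other overlaps in the crosstalk vectors $a,\tilde a\in\mathbb R^{p-1}$. Then

$$\mathcal E=m\tilde m+a\cdot\tilde a .\tag{4}$$

We call an event *overwhelming* if its complement has exponentially small probability in $N$. The operator norms of the pattern matrices are $O(\sqrt N)$ with overwhelming probability, and also in $L^q$ for $q\le N$. This holds for both binary and Gaussian entries. In particular, for bounded $\alpha$ there is a constant $C_0$ such that, with overwhelming probability,

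$$|a|^2+|\tilde a|^2\le C_0\quad\text{for all states.}\tag{5}$$

## III. Equilibrium state analysis

### A. The SCSNA equations

Let $M(\theta)=\operatorname{erf}(\theta/\sqrt2)$, $k=M'$ and $g(\theta)=\theta k(\theta)/M(\theta)$. Then

$$\frac1{g(\theta)}=\int_0^1e^{\theta^2(1-s^2)/2}\,ds=\sum_{j\ge0}\frac{\theta^{2j}}{(2j+1)!!}.\tag{6}$$

Thus $g$ is decreasing and $0<g<1$ for $\theta>0$. Note also that $\theta k(\theta)$ is decreasing for $\theta>1$.

We parametrize the overlaps by $m=M(\theta)$ and $\tilde m=M(\tilde\theta)$, and put

$$\chi^{\rm S}=\frac{\theta k(\theta)}{M(\tilde\theta)},\qquad \tilde\chi^{\rm S}=\frac{\tilde\theta k(\tilde\theta)}{M(\theta)},\tag{7}$$

$$V(\chi,\tilde\chi)=\frac{1/\tilde c+\tilde\chi^2/c}{(1-\chi\tilde\chi)^2},\qquad \tilde V(\chi,\tilde\chi)=\frac{1/c+\chi^2/\tilde c}{(1-\chi\tilde\chi)^2}.\tag{8}$$

For the sign output function, with the self-coupling term removed by the usual Maxwell rule, the equations of [8] read

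$$\alpha V(\chi^{\rm S},\tilde\chi^{\rm S})=\frac{M(\tilde\theta)^2}{\theta^2},\qquad \alpha\tilde V(\chi^{\rm S},\tilde\chi^{\rm S})=\frac{M(\theta)^2}{\tilde\theta^2}.\tag{9}$$

In the notation of [8], $\chi^{\rm S}=\tilde cU$, $\tilde\chi^{\rm S}=c\tilde U$ and $V=r/\tilde c^2$. The SCSNA capacity $\alpha_{\rm S}(c,\tilde c)$ is the supremum of the loads at which (9) has a solution with $\theta,\tilde\theta>0$.

Equations (9) are linear in $\alpha/c$ and $\alpha/\tilde c$, and $\chi^{\rm S}\tilde\chi^{\rm S}=g(\theta)g(\tilde\theta)<1$. Solving them gives $\alpha/c=A(\theta,\tilde\theta)$ and $\alpha/\tilde c=A(\tilde\theta,\theta)$, where

$$A(\theta,\tilde\theta)=\Big(\frac{M(\theta)^2}{\tilde\theta^2}-k(\theta)^2\Big)\frac{1-g(\theta)g(\tilde\theta)}{1+g(\theta)g(\tilde\theta)}.\tag{10}$$

**Lemma 1.** *For all $c,\tilde c>0$ there are $\alpha_0\ge\alpha_{\rm S}$ and $\theta_0,\tilde\theta_0>1$ such that, at $(\theta_0,\tilde\theta_0)$,*

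$$f:=\frac{M(\tilde\theta)^2}{\theta^2}-\alpha_0V(\chi^{\rm S},\tilde\chi^{\rm S})\ge0,\qquad \tilde f:=\frac{M(\theta)^2}{\tilde\theta^2}-\alpha_0\tilde V(\chi^{\rm S},\tilde\chi^{\rm S})\ge0.\tag{11}$$

The proof is in Appendix D.

### B. Order parameter inequalities

We now replace the components of the crosstalk patterns by independent standard Gaussians $G_{i\mu}$ and $\tilde G_{j\mu}$. Let $\Psi$ be a smooth function. Let $(\zeta_i)$ and $(\tilde\zeta_j)$ be independent sequences of bounded i.i.d. fields. Define

$$H(z)=a\cdot\tilde a+\Psi(m,\tilde m)+\frac1n\sum_i\zeta_ix_i+\frac1{\tilde n}\sum_j\tilde\zeta_j\tilde x_j,\qquad F_N(\zeta,\tilde\zeta)=\frac1{\beta N}\mathbb E\log\sum_ze^{\beta NH(z)}.\tag{12}$$

We write $F_N=F_N(0,0)$, $\beta_1=\beta/c$ and $\beta_2=\beta/\tilde c$. We also put

$$V_\beta(\chi,\tilde\chi)=\frac{1/\tilde c+\tilde\chi^2(1/c-2\chi/\beta)}{(1-\chi\tilde\chi)^2}=V-\frac{2\chi\tilde\chi^2}{\beta(1-\chi\tilde\chi)^2}.\tag{13}$$

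This function is nondecreasing in both arguments as long as $\chi\tilde\chi<1$, $0\le\chi\le\beta_1/2$ and $0\le\tilde\chi\le\beta_2$. Indeed, its numerator is then at least $1/\tilde c$ and nondecreasing in $\tilde\chi$, and $\partial_\chi V_\beta\ge2\tilde\chi(1/\tilde c-\tilde\chi/\beta)/(1-\chi\tilde\chi)^2\ge0$.

In Appendix A we add to $\beta NH$ a perturbation whose supremum has expectation $o(N)$. It depends on a random parameter $\mathbf t$, and $\langle\cdot\rangle$ denotes the perturbed Gibbs average.

**Proposition 2.** *There are parameter sets $\mathcal T_N$, of probability tending to one, with the following property. For any $\mathbf t_N\in\mathcal T_N$, every subsequence has a further subsequence along which $m$ and $\tilde m$ converge in probability to constants, again written $m,\tilde m$. Put $h=\partial_m\Psi(m,\tilde m)$. There are an odd increasing function $u:\mathbb R\to(-1,1)$ and a number $\sigma\ge0$ such that the following hold.*

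*(a) We have $m=\mathbb Eu(h+\zeta_1)$ and $\mathbb E\langle\zeta_1x_1\rangle\to\mathbb E[\zeta_1u(h+\zeta_1)]$. Moreover,*
$$\chi:=\lim\beta_1\big(1-\mathbb E\langle x_1\rangle^2\big)=\mathbb Eu'(h+\zeta_1).$$

*(b) Write $u(t)=M(\theta(t))$, and let $Z$ be standard Gaussian. For $t>0$,*
$$u(t)\ge\mathbb E\tanh\beta_1(t+\sigma Z),\qquad tu'(t)\le\theta(t)\,k(\theta(t)).$$
*The second inequality says that $\theta(t)/t$ is nonincreasing.*

*(c) If $\chi\tilde\chi<1$, then $\sigma^2\le\alpha V_\beta(\chi,\tilde\chi)$.*

*The same statements hold with the layers exchanged, which defines $\tilde h,\tilde u,\tilde\chi,\tilde\sigma$.*

Parts (a) and (c) are proved in Appendix A, and part (b) in Appendix B. Compared with the SCSNA equations, the overlap is no smaller, and the susceptibility and the noise variance are no larger.

## IV. Energy landscape of BAM

Fix $\alpha_0>0$ and $\theta_0,\tilde\theta_0>1$ satisfying (11). The constants $C$ and $\kappa_1,\kappa_2,\dots$ depend only on these numbers and on $c,\tilde c$. We first choose $\kappa>0$ small, then $\beta$ large, then $\eta>0$ small, and finally let $N\to\infty$. The load is any

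$$\alpha\le\alpha_+:=(1+\kappa/\beta)\alpha_0 .$$

### A. Gaussian crosstalk

For $\theta,\tilde\theta>1$, both functions in (7) decrease in both variables. Hence the Jacobian of $(f,\tilde f)$ at $(\theta_0,\tilde\theta_0)$ has positive off-diagonal entries. By the Perron–Frobenius theorem it has an eigenvector $(e,\tilde e)$ with positive entries.

Put $\theta_s=\theta_0+se$ and $\tilde\theta_s=\tilde\theta_0+s\tilde e$. Let $m_s,\tilde m_s,\chi_s,\tilde\chi_s$ be the corresponding values of the overlaps and of (7). On at least one side of $s=0$, the terms of $f$ and $\tilde f$ linear in $s$ are both nonnegative. Set

$$w=\kappa\beta^{-1/2},\qquad B=\kappa w/\beta=\kappa^2\beta^{-3/2}.$$

One of $[-2w,0]$ and $[0,2w]$ is then an interval $[s_1,s_3]$, with midpoint $s_2$, on which

$$f(\theta_s,\tilde\theta_s),\ \tilde f(\theta_s,\tilde\theta_s)\ \ge\ -Cw^2\ \ge\ -C\kappa/\beta .\tag{14}$$

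Choose a smooth function $\psi\le2B$ such that

$$\psi=0\text{ on }[m_{s_3},1],\quad \psi\ge0\text{ on }[m_{s_2},1],\quad \psi(m_{s_2})=B,\quad \psi=-\Lambda\text{ on }[-1,m_{s_1}],\quad \psi'\ge-C\kappa/\beta .\tag{15}$$

Here $\Lambda=C_0+c+\tilde c+10$. Choose $\tilde\psi$ in the same way for the second layer, and take

$$\Psi=m\tilde m+\psi(m)+\tilde\psi(\tilde m).$$

This function gives a reward $B$ on the intended boundary and a large penalty further out. We show that the Gibbs measure nevertheless stays in the inner set

$$\mathcal A=\{m\ge m_{s_3},\ \tilde m\ge\tilde m_{s_3}\},$$

on which $\Psi=m\tilde m$.

**Lemma 3.** *There are positive constants $\zeta_0,\chi_+,\tilde\chi_+$, independent of $\beta$ and with $\chi_+\tilde\chi_+<1$, such that the following hold.*

*(i) For centered fields bounded by $\zeta_0$,*
$$F_N(\zeta,\tilde\zeta)\le F_N+\tfrac12\big(\chi_+\mathbb E\zeta_1^2+\tilde\chi_+\mathbb E\tilde\zeta_1^2\big)+o(1).$$

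*(ii) With $\epsilon_\beta=C\beta^{-2}\log\beta$,*
$$\mathbb E\max_{\mathcal A}\,(m\tilde m+a\cdot\tilde a)\ge F_N-\epsilon_\beta-o(1).$$

*Proof.* By (5) and the choice of $\Lambda$, every limit in Proposition 2 has $m\ge m_{s_1}$ and $\tilde m\ge\tilde m_{s_1}$. Hence $h=\tilde m+\psi'(m)\ge\tilde m_{s_1}-C\kappa/\beta$.

Since $\chi_0\tilde\chi_0<1$, we can fix $\chi_+>\chi_0$ and $\tilde\chi_+>\tilde\chi_0$ with product less than one. Part (a) gives $u(h+\zeta_0)\ge m$. For $|t-h|\le\zeta_0$, part (b) then gives

$$\theta(t)\ge\theta_{s_1}\frac{h-\zeta_0}{h+\zeta_0}.$$

For small $\zeta_0$ and large $\beta$, the right side exceeds one and is close to $\theta_0$. Using (b) again, and arguing likewise for the second layer, we obtain

$$u'\le\chi_+\text{ on }[h-\zeta_0,h+\zeta_0],\qquad \tilde u'\le\tilde\chi_+\text{ on }[\tilde h-\zeta_0,\tilde h+\zeta_0].\tag{16}$$

To prove (i), multiply the fields by $\varepsilon\in[0,1]$ and average the perturbed free energy over $\mathbf t$. Its derivative in $\varepsilon$ is the average of $\mathbb E\langle\zeta_1x_1+\tilde\zeta_1\tilde x_1\rangle$. Since the fields are centered, (a) and (16) bound the upper limit of this derivative by $\varepsilon(\chi_+\mathbb E\zeta_1^2+\tilde\chi_+\mathbb E\tilde\zeta_1^2)$. Integration in $\varepsilon$ gives (i).

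For (ii), set the fields to zero. Write a limit as $m=M(\theta)$, $\tilde m=M(\tilde\theta)$, and let

$$s=\min\{(\theta-\theta_0)/e,\ (\tilde\theta-\tilde\theta_0)/\tilde e\}\ge s_1 .$$

Suppose that $s\le s_3$. Exchanging the layers if necessary, we have $\theta=\theta_s$ and $\tilde\theta\ge\tilde\theta_s$. By (15),

$$h\ge\underline h:=\tilde m_s-C\kappa/\beta,\qquad \tilde h\ge m_s-C\kappa/\beta .$$

Parts (a) and (b) now give $\chi\le\chi_s+C\kappa/\beta$ and $\tilde\chi\le\tilde\chi_s+C\kappa/\beta$. By (c), the monotonicity of $V_\beta$, and (13) and (14),

$$\sigma^2\le\alpha_0V(\chi_s,\tilde\chi_s)+\frac{C\kappa-\kappa_1}\beta\le\frac{\tilde m_s^2}{\theta_s^2}+\frac{C\kappa-\kappa_1}{\beta}=:\bar\sigma^2 .$$

Here $\kappa_1>0$ comes from the last term of (13). For small $\kappa$ it follows that $\underline h/\bar\sigma\ge\theta_s+\kappa_2/\beta$.

For $t>0$, the quantity $\mathbb E\tanh\beta_1(t+\sigma Z)$ increases with $t$ and decreases with $\sigma$. It differs from $M(t/\sigma)$ by $O(\beta^{-2}\sigma^{-2})$. This is because $\tanh(\beta_1\,\cdot)-\operatorname{sgn}$ is odd and has first absolute moment $O(\beta^{-2})$, while the Gaussian density has derivative $O(\sigma^{-2})$. Therefore

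$$m=u(h)\ge\mathbb E\tanh\beta_1(\underline h+\bar\sigma Z)\ge M(\theta_s+\kappa_2/\beta)-C\beta^{-2}>m_s .$$

This contradicts $m=m_s$. Hence $s>s_3$, and the Gibbs probability of $\mathcal A$ tends to one.

Finally, $F_N$ equals $\mathbb E\langle H\rangle$ plus the mean Gibbs entropy divided by $\beta N$, up to $o(1)$. The entropy is at most the sum of the entropies of the single units. By (a) and (16), $\mathbb E(1-|\langle x_1\rangle|)\le C/\beta$ for large $N$, and the same holds in the second layer. Concavity of the binary entropy then bounds the mean entropy by $CN\beta^{-1}\log\beta$. Every subsequence has a further subsequence to which this argument applies, which proves (ii). ∎

### B. Binary patterns

A binary pattern with a macroscopic overlap does not behave like a Gaussian one. We therefore cut off such overlaps and treat them separately.

Let $\omega$ be smooth and nonincreasing, with $\omega=1$ on $[0,1/4]$ and $\omega=0$ on $[1,\infty)$. For a set $S$ of crosstalk patterns, let $a_S,\tilde a_S$ be the restrictions of $a,\tilde a$ to $S$. Put

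$$\rho_\mu^2=a_\mu^2+\tilde a_\mu^2,\qquad \rho_S^2=\sum_{\mu\in S}\rho_\mu^2,\qquad H_S^\eta=\sum_{\mu\notin S}a_\mu\tilde a_\mu\,\omega(\rho_\mu^2/\eta^2).$$

Let $L=\lceil4C_0/\eta^2\rceil$. We write $\delta$ for quantities bounded by $C\eta^{1/3}$.

**Lemma 4.** *Let $|S|\le L$, let $\mathcal A'$ be a nonempty set of states, and let $\Theta$ be a deterministic function of the state. For binary patterns, with overwhelming probability,*

$$\Big|\max_{\mathcal A'}\,(H^\eta_S+\Theta)-\mathbb E_{\rm Gauss}\max_{\mathcal A'}\Big(\sum_{\mu\notin S}a_\mu\tilde a_\mu+\Theta\Big)\Big|\le\delta .$$

*The probability bound is uniform in $S$, $\mathcal A'$ and $\Theta$.*

The proof is in Appendix C. The next lemma shows that a macroscopic overlap with other patterns costs energy.

**Lemma 5.** *There are constants $\rho_*,\kappa_3>0$, independent of $\beta$ and $\eta$, such that the following holds for binary patterns with overwhelming probability. For all states and all $S$ with $|S|\le L$,*

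$$H^\eta_S+\Psi+|a_S||\tilde a_S|\,\mathbf 1\{\rho_S\le\rho_*\}\le F_N+\delta-\kappa_3\min(\rho_S,\rho_*)^2 .\tag{17}$$

*Proof.* Fix $S$ and vectors $\lambda,\tilde\lambda\in\mathbb R^S$ of length at most one. The term $\lambda\cdot a_S$ is a field term as in (12), with $\zeta_i=\sum_{\mu\in S}\lambda_\mu\xi_i^\mu$. These fields are symmetric and independent of the patterns outside $S$. They satisfy $\mathbb E\zeta_i^2=|\lambda|^2$ and $\mathbb E\zeta_i^4\le3|\lambda|^4$. Setting to zero the fields with $|\zeta_i|>\zeta_0$ changes the expected maximum by at most $3|\lambda|^4/\zeta_0^3$. The same holds in the second layer.

Apply Lemma 4 conditionally on the fields. The resulting Gaussian expectation concentrates as a function of the fields, by the bounded differences inequality. Restoring $|S|$ independent Gaussian patterns can only increase it, by Jensen's inequality. Since a maximum is bounded by the corresponding free energy, Lemma 3(i) gives

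$$H_S^\eta+\Psi+\lambda\cdot a_S+\tilde\lambda\cdot\tilde a_S\le F_N+\delta+\tfrac12\big(\chi_+|\lambda|^2+\tilde\chi_+|\tilde\lambda|^2\big)+C\big(|\lambda|^4+|\tilde\lambda|^4\big)\tag{18}$$

for all states, with overwhelming probability. There are only polynomially many sets $S$. A union bound, a finite net and (5) extend (18) to all $S,\lambda,\tilde\lambda$ at once.

Because $\chi_+\tilde\chi_+<1$, the quadratic form

$$\frac{|a_S|^2}{2\chi_+}+\frac{|\tilde a_S|^2}{2\tilde\chi_+}-|a_S||\tilde a_S|$$

is at least $2\kappa_3\rho_S^2$ for some $\kappa_3>0$. If $\rho_S\le\rho_*$, take $\lambda=a_S/\chi_+$ and $\tilde\lambda=\tilde a_S/\tilde\chi_+$. For small $\rho_*$ the quartic terms are at most $\kappa_3\rho_S^2$, and (17) follows. If $\rho_S>\rho_*$, multiply this choice of $\lambda,\tilde\lambda$ by $\rho_*/\rho_S$. ∎

## V. Result

**Theorem.** *Let $c,\tilde c>0$. Let $\alpha_0>0$ and $\theta_0,\tilde\theta_0>1$ satisfy (11), and let $\varepsilon>0$. There are $\alpha_+>\alpha_0$, $\Delta>0$ and $\varepsilon_0>0$ such that, for every $\alpha\in(0,\alpha_+]$, the following holds for binary patterns with overwhelming probability.*

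*Every stored pair has a retrieval state $z^*$ with barrier $\Delta$ and overlaps above $(M(\theta_0)-\varepsilon,\,M(\tilde\theta_0)-\varepsilon)$. From any state within Hamming distance $\varepsilon_0N$ of $z^*$, the dynamics (2) keeps the overlaps above these values at all times and reaches a fixed point.*

*Proof.* By a union bound it suffices to treat the first pair. Let $T(z)=\max_{|S|=L}\rho_S$, and define

$$\mathcal D=\{m>m_{s_2},\ \ \tilde m>\tilde m_{s_2},\ \ T<\rho_*/2\}.$$

For large $\beta$, the overlaps on $\mathcal D$ exceed the stated values. One flip changes $m$, $\tilde m$ and $T$ by $O(1/N)$.

*The boundary.* Let $z\in\partial\mathcal D$, and let $S$ attain $T(z)$. By (5), $\rho_\mu\le\eta/2$ for $\mu\notin S$. Hence

$$\mathcal E=H_S^\eta+\Psi+a_S\cdot\tilde a_S-\psi(m)-\tilde\psi(\tilde m).$$

For large $N$ we have $T\le\rho_*$ and $\psi(m),\tilde\psi(\tilde m)\ge0$. Moreover, either $T\ge\rho_*/2$, or one of $\psi(m),\tilde\psi(\tilde m)$ is $B+o(1)$. For large $\beta$ we have $B<\kappa_3\rho_*^2/4$, so (17) gives

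$$\mathcal E\le F_N+\delta-B\quad\text{on }\partial\mathcal D.\tag{19}$$

*The interior.* Let $z^\circ$ maximize $H^\eta_\emptyset+m\tilde m$ on $\mathcal A$. By Lemmas 3(ii) and 4, at $z^\circ$,

$$H^\eta_\emptyset+\Psi=H^\eta_\emptyset+m\tilde m\ge F_N-\epsilon_\beta-\delta .\tag{20}$$

Let $S$ attain $T(z^\circ)$. Split it into $S_1$, where $\rho_\mu>\eta$, and $S_2$, where $\rho_\mu\le\eta$.

Since $H^\eta_{S_1}=H^\eta_\emptyset$, inequalities (17) and (20) give $\rho_{S_1}^2\le C(\epsilon_\beta+\delta)$.

For $S'\subset S_2$ we have $H_\emptyset^\eta\le H^\eta_{S'}+|a_{S'}||\tilde a_{S'}|$. Thus, by (17) and (20), $\rho_{S'}\le\rho_*$ implies $\rho_{S'}^2\le C(\epsilon_\beta+\delta)$. Add the elements of $S_2$ to $S'$ one at a time. Each step increases $\rho_{S'}^2$ by at most $\eta^2$, so $\rho_{S'}$ never exceeds $\rho_*$, and the bound holds for $S_2$ itself.

It follows that $T(z^\circ)^2\le C(\epsilon_\beta+\delta)$, so $z^\circ\in\mathcal D$. The cutoff affects only the patterns in $S$, and therefore

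$$\mathcal E(z^\circ)\ge H^\eta_\emptyset+m\tilde m-\tfrac12T(z^\circ)^2\ge F_N-C(\epsilon_\beta+\delta).\tag{21}$$

*The barrier.* We have $B=\kappa^2\beta^{-3/2}$, while $\epsilon_\beta=C\beta^{-2}\log\beta$. Taking $\beta$ large and then $\eta$ small, (19) and (21) show that a maximizer $z^*$ of $\mathcal E$ on $\mathcal D$ is a retrieval state with barrier $\Delta=B/2$.

*The dynamics.* By the operator norm bounds, $\mathcal E$ varies by at most $C\sqrt{\varepsilon_0}<\Delta$ on the ball of radius $\varepsilon_0N$ around $z^*$. This ball is connected and cannot meet $\partial\mathcal D$, so it lies in $\mathcal D$. The dynamics is a sequence of flips that raise $\mathcal E$. It therefore never reaches $\partial\mathcal D$, and it stops after finitely many flips. ∎

Since $M(1)>2/3$, the theorem and Lemma 1 give the following.

**Corollary.** *For all $c,\tilde c>0$,*

$$\alpha_c(c,\tilde c)>\alpha_{\rm S}(c,\tilde c).$$

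For equal layers, $c=\tilde c=1$, take $\theta_0=\tilde\theta_0=1.83$. The tabulated values $M=0.93275$ and $k=0.14953$ give $A=0.19980$ in (10). This is the capacity reported in [7, 8]. Retrieval states with both overlaps above $0.93$ thus exist up to this load and beyond it.

The theorem also applies to any solution of (9) with $\theta,\tilde\theta>1$ at a smaller load. There it gives retrieval states whose overlaps are at least the SCSNA overlaps, up to an arbitrarily small error.

## VI. Conclusion

We have shown that the SCSNA equations of BAM hold as inequalities without any assumption of replica symmetry. As a consequence, BAM with binary patterns has stable retrieval states at every load up to the SCSNA capacity, and at some larger loads, for all layer sizes. The value $0.1998$ is therefore a rigorous lower bound for equal layers, and it is not the exact capacity.

The proof does not give a numerical value for $\alpha_c-\alpha_{\rm S}$, nor an upper bound on $\alpha_c$. The dynamical statement concerns initial states near $z^*$. We have not determined which cues presented to a single layer reach that neighborhood.

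## References

[1] B. Kosko, IEEE Trans. Syst. Man Cybern. **18**, 49 (1988).

[2] J. J. Hopfield, Proc. Natl. Acad. Sci. USA **79**, 2554 (1982).

[3] K. Haines and R. Hecht-Nielsen, Proc. IEEE Int. Conf. on Neural Networks (1988).

[4] H. Yanai, Y. Sawada and S. Yoshizawa, Network **2**, 223 (1991).

[5] C.-S. Leung, L.-W. Chan and J. Sum, *Attraction basin of bidirectional associative memories*, Int. J. Neural Syst. **7** (1996).

[6] J. Kurchan, L. Peliti and M. Saber, J. Phys. I France **4**, 1627 (1994).

[7] T. Tanaka, S. Kakiya and Y. Kabashima, Proc. ICONIP (2000).

[8] H. Shouno, S. Kido and M. Okada, arXiv:cond-mat/0402126.

[9] A. Barra, G. Catania, A. Decelle and B. Seoane, arXiv:2211.09694.

[10] D. J. Amit, H. Gutfreund and H. Sompolinsky, Phys. Rev. Lett. **55**, 1530 (1985).

[11] C. M. Newman, Neural Networks **1**, 223 (1988).

[12] H. Steffan and R. Kühn, Z. Phys. B **95**, 249 (1994).

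[13] A. Ali, J. Boursier, H.-B. Chen, F.-H. Ho, V. Issa and J.-C. Mourrat, arXiv:2611.03306.

[14] A. Alessandrelli and A. Fachechi, arXiv:2612.23419.

[15] H.-B. Chen, V. Issa and J.-C. Mourrat, arXiv:2606.16636; J. Boursier and J.-C. Mourrat, arXiv:2610.18350.

[16] D. Panchenko, *The Sherrington–Kirkpatrick Model* (Springer, 2013).

[17] D. Panchenko, *Free energy in the mixed p-spin models with vector spins*, Ann. Probab. **46**, 865 (2018); arXiv:1512.04441.

[18] H.-B. Chen and J.-C. Mourrat, arXiv:2311.08980.

[19] A. Barra and F. Durante, arXiv:2610.41938.

[20] P. Carmona and Y. Hu, Ann. Inst. H. Poincaré Probab. Statist. **42**, 215 (2006).

[21] S. Boucheron, O. Bousquet, G. Lugosi and P. Massart, Ann. Probab. **33**, 514 (2005).

## Appendix A: Details of the cavity description

In this appendix, constants may depend on $\beta$ and $\Psi$. Superscripts label replicas.

### 1. The perturbation

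For two states define

$$Q(z,z')=\begin{pmatrix}x\cdot x'/n&0\\0&\tilde x\cdot\tilde x'/\tilde n\end{pmatrix},\qquad P(z,z')=\begin{pmatrix}a\cdot a'&a\cdot\tilde a'\\\tilde a\cdot a'&\tilde a\cdot\tilde a'\end{pmatrix}.$$

Let $\nu(z)=(1+|a|^2+|\tilde a|^2)^{-1/2}$. Let $R(z,z')$ be the $4\times4$ block diagonal matrix with blocks $Q$ and $\nu(z)\nu(z')P$. Its entries lie in $[-1,1]$.

Enumerate as $\Gamma_1,\Gamma_2,\dots$ the positive semidefinite kernels $\prod_i(\lambda_i^{\rm T}R^{\circ d}\lambda_i)^{n_i}$. Here $d$ and $n_i$ are positive integers, the vectors $\lambda_i\in[-1,1]^4$ are rational, and $\circ$ denotes the entrywise power.

We use the following result ([17], Theorems 3 and 4, with [16], Theorems 2.13 and 2.17). Consider a bounded, weakly exchangeable, positive semidefinite array of blocks $R^{\ell\ell'}$ with constant diagonal blocks. Suppose that it satisfies the Ghirlanda–Guerra identities

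$$\mathbb E[\varphi\,\Gamma_j(R^{1,r+1})]=\frac1r\mathbb E\varphi\;\mathbb E\Gamma_j(R^{12})+\frac1r\sum_{\ell=2}^r\mathbb E[\varphi\,\Gamma_j(R^{1\ell})]\tag{A1}$$

for all $j$ and $r$ and all bounded functions $\varphi$ of the overlaps of $r$ replicas. Then the off-diagonal blocks have the law of $(R(v^{\ell\ell'}))$. Here $R(\cdot)$ is a right-continuous nondecreasing path of symmetric positive semidefinite matrices on $[0,1)$. The array $(v^{\ell\ell'})$ is the ultrametric overlap array of the Ruelle cascade with $v^{12}$ uniform on $[0,1]$.

Given the patterns, let $\mathcal W_j$ be independent centered Gaussian fields with covariances $\Gamma_j(R(z,z'))$. Let $O_1,\dots,O_5$ be $m$, $\tilde m$ and the three distinct entries of $\nu(z)^2P(z,z)$. The perturbation is

$$b_N\sum_j\varepsilon_jt_j\mathcal W_j(z)+b_N^2\sum_{i\le5}t_i'O_i(z),\qquad b_N^2=N^{5/8}.\tag{A2}$$

The entries of $\mathbf t=(t_j,t_i')$ are independent and uniform on $[1,2]$. The $\varepsilon_j>0$ decrease so fast that $\sum_j\varepsilon_j^2\Gamma_j$ and its gradient converge absolutely and uniformly. The expected supremum of (A2) is $O(b_N\sqrt N)=o(N)$.

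We repeatedly use the Gaussian differentiation formula. When the covariance and the mean of (A2) vary, the derivative of $\mathbb E_{\mathcal W}\langle\varphi\rangle$ is a finite linear combination of averages of $\varphi$ times their derivatives, with at most two additional replicas. Each derivative of $R$ or $O_i$ in $G_{i\mu}$ is a sum of terms of the form

$$(\text{bounded factor independent of }i,\mu)\times x_i^\ell a_\mu^{\ell'}/n,\tag{A3}$$

or the same with $\tilde a_\mu^{\ell'}$.

Let $\mathcal Z$ be the perturbed partition function. Given the patterns and the fields, $\log\mathcal Z$ has variance $O(b_N^2)$. By (A3), the expected squared gradient of $\mathbb E_{\mathcal W}\log\mathcal Z$ in the patterns is $O(N)$. The Poincaré and Efron–Stein inequalities thus give $\operatorname{Var}\log\mathcal Z=O(N)$.

Since $\sqrt N=o(b_N^2)$, the convexity argument of [16], Section 3.2, applies. On average over $\mathbf t$,

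$$\mathbb E\big\langle|O_i-\mathbb E\langle O_i\rangle|\big\rangle\to0,\qquad \mathbb E\big\langle|\mathcal W_j-\mathbb E\langle\mathcal W_j\rangle|\big\rangle=o(b_N).$$

The first statement makes the self-overlap concentrate. The second then gives (A1) in the limit, by integration by parts in $\mathcal W_j$. By (5), $\nu$ stays away from zero, so $\nu$ and $P(z,z)$ concentrate as well.

The same reasoning applies to the two *cavity systems*, obtained by setting $x_1=0$ or $\tilde x_1=0$ in (12) and (A2). A diagonal argument gives sets $\mathcal T_N$, of probability tending to one, on which these conclusions hold for all three systems.

Pass to a subsequence along which the three overlap arrays and the overlaps $m,\tilde m$ converge. For the full system, denote the limiting paths by $Q(v)$ and $P(v)$, and the limit of $P(z,z)$ by $\hat P$. We define

$$\sigma^2=P_{22}(1-),\qquad\tilde\sigma^2=P_{11}(1-).$$

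### 2. Removing one unit

Let $z^-$ be $z$ with $x_1$ set to zero, and let $G_1$ be the first row of $G$. Then

$$\beta N[H(z)-H(z^-)]=\beta_1x_1\big(G_1\cdot\tilde a+\partial_m\Psi+\zeta_1\big)+O(1/N).\tag{A4}$$

Interpolate linearly, with parameter $\tau\in[0,1]$, between the covariance and mean of the cavity perturbation and those of the full perturbation. We restrict all expectations to the overwhelming event on which the pattern matrices have norm $O(\sqrt N)$.

On this event, replacing $z$ by $z^-$ changes $R$ and $O_i$ by $O(N^{-1/2})$. The change is $O(N^{-3/4})$ unless one of the replicas involved lies in

$$\mathcal B=\{|G_1\cdot a(z^-)|+|G_1\cdot\tilde a|>N^{1/4}\}.$$

At $\tau=0$, the measure is the cavity measure tilted by (A4), and the cavity measure is independent of $G_1$. Since $\cosh\ge1$, Gaussian tail bounds give $\mathbb E\langle\mathbf 1_{\mathcal B}\rangle_0\le Ce^{-\sqrt N/C}$. The differentiation formula gives

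$$\Big|\frac d{d\tau}\mathbb E\langle\mathbf 1_{\mathcal B}\rangle_\tau\Big|\le CN^{1/8}\,\mathbb E\langle\mathbf 1_{\mathcal B}\rangle_\tau .$$

By Gronwall's inequality, $\mathbb E\langle\mathbf 1_{\mathcal B}\rangle_\tau$ is smaller than any power of $N$, uniformly in $\tau$. For a bounded function $\varphi$ of finitely many replicas, it follows that $\frac d{d\tau}\mathbb E\langle\varphi\rangle_\tau=O(N^{-1/8})$.

We may therefore compute with the tilted cavity measure. The tilt is at least one and has a tight normalization. Hence any event of vanishing probability in the full system also has vanishing probability in the cavity system. In particular, $m$ and $\tilde m$ have the same limits in both. Also, the cavity path $r(v)$ of $\tilde a\cdot\tilde a'$ satisfies $r(1-)\le\sigma^2$.

Averages of products of $x_1$ under the tilted measure are continuous functionals of the law of the array $(\tilde a^\ell\cdot\tilde a^{\ell'})$. This follows by truncation and polynomial approximation, as in [16], Theorem 1.3. Let $\mathcal Y$ be the Gaussian field on the cascade with covariance $r(v^{\ell\ell'})$, and put

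$$u(t)=\mathbb E\frac{\langle\sinh\beta_1(t+\mathcal Y)\rangle}{\langle\cosh\beta_1(t+\mathcal Y)\rangle}.\tag{A5}$$

Any excess of the self-overlap over $r(1-)$ multiplies the numerator and the denominator by the same constant. Differentiation gives

$$u'(t)=\beta_1\,\mathbb E\bigg[1-\Big(\frac{\langle\sinh\beta_1(t+\mathcal Y)\rangle}{\langle\cosh\beta_1(t+\mathcal Y)\rangle}\Big)^2\bigg].\tag{A6}$$

Together with the symmetry between units, (A4)–(A6) prove part (a).

### 3. The noise variance

Put

$$D=\begin{pmatrix}\alpha/c&0\\0&\alpha/\tilde c\end{pmatrix},\qquad K=\begin{pmatrix}0&\beta_1\\\beta_2&0\end{pmatrix}.$$

Substitute $a_\mu=n^{-1}\sum_iG_{i\mu}x_i$, or its analogue for $\tilde a_\mu$, in the first factor of each entry of $P$. Then integrate by parts, using $\partial(\beta NH)/\partial G_{i\mu}=\beta_1x_i\tilde a_\mu$. For smooth $\varphi=\varphi(R^{12})$, we obtain

$$\mathbb E\langle\varphi P^{12}\rangle=\mathbb E\big\langle\varphi\,(DQ^{12}+KP^{12}+Q^{12}KP^{22}-2Q^{13}KP^{32})\big\rangle+o(1),$$

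$$\mathbb E\langle P^{11}\rangle=D+\mathbb E\langle KP^{11}-Q^{12}KP^{21}\rangle+o(1).$$

By (A3), the derivatives of $\varphi$ and of the perturbation contribute $O(b_N^2/N)$. The operator norm bounds provide uniform integrability.

Given $v^{12}=v$, the Ghirlanda–Guerra identities and ultrametricity determine the law of $(v^{13},v^{23})$:

- It equals $(v',v')$ with density $1/2$ for $v'<v$.
- It equals each of $(v',v)$ and $(v,v')$ with density $1/2$ for $v'>v$.
- It equals $(v,v)$ with probability $v/2$.

Define

$$X(v)=I-vQ(v)-\int_v^1Q,\qquad Y(v)=\hat P-vP(v)-\int_v^1P .$$

In the limit, the two identities above become

$$P(v)=DQ(v)+X(v)KP(v)+Q(v)K\Big(\hat P-\int_v^1P\Big)-\int_0^vQKP,\tag{A7}$$

$$\hat P=D+K\hat P-\int_0^1QKP.\tag{A8}$$

The test function sees only $R(v)$. However, the right side of (A7) is constant on any interval where the path is constant. Thus (A7) holds for almost every $v$, and then for all $v\in[0,1)$ by right continuity.

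Subtract from (A8) both $v$ times (A7) and the integral of (A7) over $(v,1)$. By Fubini's theorem, the integrals of $QKP$ cancel, leaving

$$Y(v)=DX(v)+X(v)KY(v).\tag{A9}$$

The diagonal entries $X_1,X_2$ of $X$ are nonnegative and nonincreasing in $v$. Moreover, $\beta_1X_1(0)=\chi$ and $\beta_2X_2(0)=\tilde\chi$. If $\chi\tilde\chi<1$, we can therefore solve (A9) for all $v$:

$$Y_{22}(v)=y(X(v)),\qquad y(X)=\frac{(\alpha/\tilde c)X_2}{1-\beta_1\beta_2X_1X_2}.$$

We regard diagonal matrices as vectors and put

$$\mathbf V=\nabla y(X(0))=\frac{\alpha}{(1-\chi\tilde\chi)^2}\Big(\frac{\tilde\chi^2}c,\ \frac1{\tilde c}\Big).$$

The entries of $\mathbf V$ sum to $\alpha V$. At $v=0$, equation (A7) is the linearization of (A9) in the direction $Q(0)$. Hence $P_{22}(0)=\mathbf V\cdot Q(0)$.

Now define

$$\Pi(v)=\mathbf V\cdot Q(v)-P_{22}(v),\qquad\Xi(v)=\mathbf V\cdot X(v)-y(X(v)).$$

Then $\Pi(0)=0$. Since $dX=-v\,dQ$ and $dY=-v\,dP$, we have $d\Xi=-v\,d\Pi$.

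The partial derivatives of $y$ are nondecreasing in both variables. Thus $\Xi$ is nonincreasing, and $d\Pi\ge0$. It follows that

$$\Pi(1-)\ge\int v\,d\Pi=\Xi(0)-\Xi(1-).$$

Using $Q(1-)=I-X(1-)$, we conclude that

$$\sigma^2=\alpha V-\mathbf V\cdot X(1-)-\Pi(1-)\le\alpha V-\Xi(0)-y(X(1-))\le\alpha V-\Xi(0).$$

Direct evaluation gives $\Xi(0)=2\alpha\chi\tilde\chi^2/[\beta(1-\chi\tilde\chi)^2]$. This proves part (c). ∎

## Appendix B: Bounds on the response of one unit

We prove part (b) of Proposition 2. Both (A5) and (A6) are continuous under approximation of $r$ by step functions from below. It therefore suffices to treat a finite cascade, whose top level $r_*$ is at most $\sigma^2$.

By the cascade recursion ([16], Theorem 2.9), $u(t)=u(r_*,t)$, where

$$u_\tau=\tfrac12u_{tt}+\gamma(\tau)uu_t,\qquad u(0,t)=\tanh\beta_1t,\tag{B1}$$

and $\gamma$ is a step function with values in $[0,\beta_1]$. The solution is odd in $t$ and smooth on each step. Induction over the recursion gives $0<u_t\le\beta_1(1-u^2)$.

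*The lower bound.* For $t>0$, the last term in (B1) is nonnegative, and $u(\tau,0)=0$. Comparison with the heat equation on the half-line gives

$$u(\tau,t)\ge\mathbb E\tanh\beta_1(t+\sqrt\tau Z).$$

The right side decreases with $\tau$, since $\tanh''$ is odd and is negative on the positive axis. This proves the first inequality of (b).

*The susceptibility bound.* Write $u=M(\theta)$ and $k=k(\theta)$, and put $W=\theta k-tu_t$. We must show that $W\ge0$ for $t>0$.

At $\tau=0$, we may rescale so that $\beta_1=1$. Fix $t_0>0$ and let $\lambda=\theta(t_0)/t_0$. The function $\tanh t-M(\lambda t)$ vanishes at $0$, $t_0$ and $\infty$. Its derivative has the sign of

$$\tfrac12\lambda^2t^2-2\log\cosh t-\log(\lambda k(0)).$$

This is a strictly convex function of $t^2$, because $\tanh t/t$ is decreasing. By Rolle's theorem it has a zero on each side of $t_0$, so it is negative at $t_0$. This is the inequality $W(0,t_0)>0$.

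For $\tau>0$, let $\mathcal L=\partial_\tau-\frac12\partial_t^2-\gamma u\partial_t$. As a function of $u$, the quantity $\theta k$ has first derivative $1-\theta^2$ and second derivative $-2\theta/k$. Hence

$$\mathcal L(\theta k)=\frac{\theta u_t^2}k,\qquad \mathcal L(tu_t)=\gamma tu_t^2-u_{tt}-\gamma uu_t,\qquad W_t=-\theta^2u_t-tu_{tt}.$$

Eliminating $u_{tt}$ gives

$$\mathcal LW=-\frac{W_t}t-\frac{\theta u_t}{kt}W+\gamma u_tW+\gamma u_t(u-\theta k).\tag{B2}$$

The last term is nonnegative because $g<1$. Moreover, $W(\tau,0)=0$. By the lower bound on $u$ and the upper bound on $u_t$, $W\to0$ as $t\to\infty$, uniformly in $\tau$.

If $W$ were negative somewhere, $e^{-2\beta_1^2\tau}W$ would attain a negative minimum at a point with $\tau,t>0$. At that point $W_t=0$ and, using the left derivative in $\tau$, $\mathcal LW\le2\beta_1^2W$. But (B2) gives $\mathcal LW\ge\gamma u_tW\ge\beta_1^2W$. These inequalities are incompatible when $W<0$. ∎

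## Appendix C: Replacement of binary patterns

We prove Lemma 4. Replace the maximum by a free energy $\Phi$ at inverse temperature $\beta'=\eta^{-1/3}$. This changes it by $O(\eta^{1/3})$.

The first three derivatives of the exponent $\beta'N(H_S^\eta+\Theta)$ in one component of pattern $\mu$ are bounded by

$$C\beta'\min(\eta,\rho_\mu),\qquad C\beta'/N,\qquad C\beta'/(\eta N^2).\tag{C1}$$

Since $\beta'\eta\le1$, changing one component by an amount $d$ changes Gibbs probabilities by a factor of at most $e^{C|d|}$.

*Concentration.* We use the inequality ([21], Theorem 2)

$$\|\Phi-\mathbb E\Phi\|_q\le C\sqrt q\,\big\|\sqrt{\mathcal V}\big\|_q,\qquad q\ge2 .$$

Here $\mathcal V$ is the sum, over all components, of the mean squared change of $\Phi$ when that component is resampled. For Gaussian variables the same inequality holds with $\mathcal V=|\nabla\Phi|^2$.

By (C1), $\mathcal V\le CN^{-1}(1+\langle|a|^2+|\tilde a|^2\rangle)$. Taking $q$ to be a small multiple of $N$ shows that any fixed deviation has exponentially small probability. The same argument applies to the Gaussian maxima used below.

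*Interpolation.* Interpolate each component between its binary and Gaussian versions, and integrate by parts approximately, as in [20]. The first two moments agree, so the error is controlled by the third derivatives of $\Phi$. By (C1) and the comparison of Gibbs probabilities above, it is at most

$$C\beta'^2\eta\,\sup\mathbb E\langle|a|^2+|\tilde a|^2\rangle+C\beta'\eta+o(1)\le C\eta^{1/3}.$$

The supremum is taken along the interpolation.

*Removing the cutoff.* It remains to show that, for Gaussian patterns, the cutoff changes the expected maximum by $o(1)$.

The maximizer without cutoff, with ties broken in a fixed order, depends on the patterns outside $S$ only through their contribution to $G\tilde G^{\rm T}$. Its crosstalk vectors are therefore invariant in law under a common rotation. By (5), $\max_{\mu\notin S}\rho_\mu\to0$ in probability at this state. The cutoff is inactive there, which gives one inequality.

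For the other, write

$$H_S^\eta=\int_{1/4}^1(-\omega'(s))\sum_{\mu\notin S:\ \rho_\mu^2\le s\eta^2}a_\mu\tilde a_\mu\;ds .$$

By (5), this is an average of sums without cutoff, each omitting at most $L$ further patterns. For a fixed omitted set, Jensen's inequality bounds the expected maximum by the one with nothing further omitted. Concentration and a union bound over the polynomially many sets complete the proof. ∎

## Appendix D: Location of the SCSNA capacity

We prove Lemma 1. Let

$$\alpha_0=\sup_{\theta,\tilde\theta>0}\min\{cA(\theta,\tilde\theta),\ \tilde cA(\tilde\theta,\theta)\}.$$

Then $\alpha_0\ge\alpha_{\rm S}$, and $\alpha_0>0$ because $A(\theta,\theta)>0$. Where both entries of the minimum are positive,

$$\tilde\theta<\theta/g(\theta),\qquad\theta<\tilde\theta/g(\tilde\theta).\tag{D1}$$

Since $A(\theta,\tilde\theta)\le\tilde\theta^{-2}$, a maximizing sequence is bounded. If one variable tends to zero, so does the other by (D1). The first factor in (10) then stays bounded, while the second tends to zero.

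The supremum is therefore attained. At a maximizer (11) holds, because the left sides of (9) are increasing in $\alpha/c$ and $\alpha/\tilde c$.

Suppose that one variable is at most one at a maximizer. The series (6) gives $1/g(1)<\sqrt2$ and $1/g(\sqrt2)<2.1$. By (D1), both variables are below $\sqrt2$. Thus $g(\theta),g(\tilde\theta)>0.47$, and

$$\Sigma:=-\log\big(g(\theta)g(\tilde\theta)\big)<\log3 .$$

Rewrite (10) as

$$A(\theta,\tilde\theta)=\Big(\frac{M(\theta)}\theta\Big)^2\Big(\frac{\theta^2}{\tilde\theta^2}-g(\theta)^2\Big)\tanh\frac\Sigma2 .$$

Multiply both variables by $e^s$ and differentiate at $s=0$. The first factor has logarithmic derivative $-2(1-g(\theta))$, and the second factor increases. By the integral in (6), $-\log g$ is a convex function of $\theta^2$ that vanishes at zero. Hence $d\Sigma/ds\ge2\Sigma$, and

$$\frac{d}{ds}\log A\ge2\Big(g(\theta)-1+\frac\Sigma{\sinh\Sigma}\Big)>2(0.47-1+0.82)>0 .$$

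The same holds with the variables exchanged. Both entries of the minimum thus increase, which contradicts maximality. Therefore $\theta_0,\tilde\theta_0>1$. ∎
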